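# Gaussian Interference Channel with Intermittent Feedback: Capacity to Within 1.42 Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user Gaussian interference channel in which each transmitter observes its receiver's output through an erasure link. Karakus, Wang and Diggavi determined its capacity region to within $3\log 3+4(p_1+p_2)$ bits per user, where $p_1,p_2$ are the feedback probabilities. We reduce this gap to $\log(8/3)<1.42$ bits for all channel gains and feedback statistics. The gap is at most one bit under strong interference, and our bound on it tends to one bit as the link strengths separate. No scheme with uncorrelated inputs has a uniform gap below one bit. For positive feedback probabilities and almost all link strength exponents, we also determine the sum capacity up to an error that vanishes at high SNR.

## I. Introduction

Without feedback, the capacity region of the two-user Gaussian interference channel (IC) is known to within one bit per user [1]. With perfect output feedback, Suh and Tse [2] determined the region to within two bits and the symmetric capacity to within one bit. How accurately can the region be determined when feedback is only sometimes present?

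Constant-gap results exist for several kinds of imperfect feedback, including rate-limited links [3] and links with additive noise [4]. The closest work is that of Karakus, Wang and Diggavi [5], who introduced the intermittent model. They solved its linear deterministic version and approximated the Gaussian capacity region with a gap that grows from about $4.75$ to $12.75$ bits with the feedback probabilities. Their scheme uses quantize-map-and-forward [6]. Zaidi [7] gave a related inner bound that combines Han–Kobayashi rate splitting [8] with noisy network coding [9].

Our main result is a gap of $\log(8/3)$ bits for the whole model of [5]. It also improves the two-bit gap of [2] at $p_1=p_2=1$. We prove sharper results for strong interference, for separated link strengths, and for the sum capacity.

The coding architecture is that of [7], [9]. The new feature is the quantizer, which describes a combination of the feedback signal and the transmitter's own private signal, possibly far below the noise level. The converse has two new steps. We replace the noise splitting of [5] by a genie that is resampled given everything one transmitter knows. We also add noise in the erased slots and bound its cost by a Fisher information. Conditionally independent genie signals were used without feedback by Telatar and Tse [10], and the smoothness of Gaussian channel outputs was used in an IC converse by Polyanskiy and Wu [11].

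Sections II and III give the model and the results. Section IV motivates the scheme and Section V analyzes it. Section VI proves the outer bound, and Section VII states what remains open. The appendices compare the two bounds.

## II. System Model

Throughout, $(i,j)\in\{(1,2),(2,1)\}$ and logarithms are to base two. The channel is
$$Y_{i,t}=h_{ii}X_{i,t}+V_{j,t},\qquad V_{j,t}=h_{ij}X_{j,t}+Z_{i,t},$$
where all noise samples are independent $\mathcal{CN}(0,1)$. The average power constraints are normalized to one.

The state pairs $S_t=(S_{1,t},S_{2,t})$ are i.i.d. over time and independent of the messages and noises. Their marginals are Bernoulli$(p_i)$, and their joint law is arbitrary. The receivers learn the states. Transmitter $i$ (Tx$i$) forms $X_{i,t}$ from its message $W_i$ and the past values of $(S_i,S_iY_i)$, or equivalently of $(S_i,S_iV_j)$. The messages are independent and uniform. We write $\mathcal C$ for the capacity region and $C^{\rm sum}$ for the sum capacity.

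We abbreviate $s_i=\mathsf{SNR}_i=|h_{ii}|^2$, $b_i=\mathsf{INR}_i=|h_{ij}|^2$, $B_i=1+b_i$, $\bar p_i=1-p_i$, and
$$\Gamma_i(\rho)=1+s_i+b_i+2\rho\sqrt{s_ib_i}.$$
Differential entropies are shifted by $\log\pi e$ per complex coordinate, so that $h(Z_{i,t})=0$.

## III. Main Results

### A. Capacity Region

The scheme has the following parameters for each user:
$$x_i\in[0,1],\quad \eta_i\in[0,1),\quad k_{i,0}\ge1,\quad k_{i,1}\ge\frac1{1-\eta_i},\quad r_i\ge\log n_i+\mathbb E\log k_{i,S_i}. \tag{1}$$
Here $x_i$ is the private power, $q_i=b_jx_i$, $n_i=1+q_i$ and $\xi_i=s_ix_i$. Put $\phi_i=1-\eta_i-q_i/(n_ik_{i,1})$, which is positive. For $v\ge1$ define
$$\Phi_{i,0}(v)=v\Big(1-\frac{q_i}{n_ik_{i,0}}\Big)+\frac{\xi_i}{n_ik_{i,0}},\qquad \Phi_{i,1}(v)=v\phi_i+\frac{\xi_i}{n_i}\Big(v-\frac{v-1}{k_{i,1}}\Big).$$
With $\hat r_j=\min\{r_j,\log B_i\}$, let
$$\begin{aligned}
\mathsf G_i&=\log\Gamma_i(0)-\hat r_j, &\mathsf D_i&=\mathbb E\log(1+s_i/n_j+S_j\eta_jb_j),\\
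\mathsf A_i&=r_i+\mathbb E\log\big(\Phi_{i,S_i}(n_j)/n_j\big),\quad &\mathsf F_i&=r_i-\hat r_j+\mathbb E\log\Phi_{i,S_i}(B_i).
\end{aligned}\tag{2}$$
Let $\mathcal R$ be the set of pairs satisfying $0\le R_i\le(\min\{\mathsf G_i,\mathsf D_i,\mathsf A_i,\mathsf F_i\})^+$, $i=1,2$, for some parameters (1). It depends on the state law only through $p_1,p_2$. We say that *the gap is at most $\delta$* if
$$(R_1,R_2)\in\mathcal C\quad\Longrightarrow\quad\big((R_1-\delta)^+,(R_2-\delta)^+\big)\in\mathcal R .$$

**Theorem 3.1.** *For all channel gains and state laws, $\mathcal R\subseteq\mathcal C$ and the gap is at most $\log(8/3)$.*

*Proof.* Section V proves $\mathcal R\subseteq\mathcal C$. Section VI gives an outer bound, and Appendix A compares it with $\mathcal R$. ∎

**Theorem 3.2.**

*(a) If $\mathsf{INR}_j\ge\mathsf{SNR}_i$ for both users, the gap is at most $1$.*

*(b) Let $K\ge1$. Suppose that each $\mathsf{SNR}_i$ differs by a factor of at least $K$, in either direction, from each of $\mathsf{INR}_1$, $\mathsf{INR}_2$ and $\mathsf{INR}_j(1+\mathsf{INR}_i)$. Then the gap is at most $1+\log(1+2/\sqrt K)$.*

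*(c) Let $p_2>0$ and $\delta<1$. There is a channel as in (a) on which the largest $R_1$ in $\mathcal C$ exceeds the largest $R_1$ in $\mathcal R$ by more than $\delta$. The same holds with $\mathcal R$ replaced by the rates of all codes with $\frac1N\sum_t\mathbb E[X_{1,t}X_{2,t}^*]\to0$.*

*Proof.* See Appendix B. ∎

**Remark 3.1.** Part (a) extends the one-bit result of Chang, Chung and Lee [12] for compress-and-forward on the Gaussian relay channel.

### B. Sum Capacity at High SNR

Let $\mathsf{SNR}_i=P^{\alpha_{ii}}$ and $\mathsf{INR}_i=P^{\alpha_{ij}}$, with positive exponents. Define
$$\begin{aligned}
g_i&=\max\{\alpha_{ii},\alpha_{ij}\}, & d_i&=\alpha_{ii}+p_j(\alpha_{ji}-\alpha_{ii})^+,\\
a_i&=(\alpha_{ii}-\alpha_{ji})^+, & f_i&=\max\{\alpha_{ij},a_i\}+p_i\min\{\alpha_{ij},a_i\}.
\end{aligned}$$

**Theorem 3.3.** *Fix $p_1,p_2>0$. For all exponents outside a finite union of hyperplanes,*
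$$C^{\rm sum}=\min\{a_1+g_2,\ a_2+g_1,\ f_1+f_2,\ d_1+d_2\}\,\log P+o(1)\qquad(P\to\infty).$$

*Proof.* See Appendix C. ∎

**Remark 3.2.** The results of [5] give this expansion with error $O(1)$. Theorem 3.3 shows that its constant term is zero.

## IV. Motivation of the Coding Scheme

Suppose Tx1 forwards a fine description of $V_2$. Part of it depends on the noise $Z_1$, which receiver 2 (Rx2) does not know. That part interferes at Rx2 just as a common message would. For this reason [5] quantizes near the noise level and pays a constant penalty.

The same part, however, helps Rx1 to remove $Z_1$, and so raises the private rate. We therefore charge the common message, the private interference and the description of the noise to one budget $r_1$. When the private signal is strong, spending this budget on finer quantization is almost as useful as spending it on a common message.

The description has two purposes. A coarse copy of $V_2$, of quality $\eta_1$, lets Tx1 relay for user 2. A second component combines $V_2$ with the private signal, in a direction chosen to help Rx1 at a small cost to Rx2. In erased slots, Tx1 may describe its private signal alone.

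## V. Achievability Proof

### A. Input Distribution

We drop the index $i$ from the parameters. Let $U_i\sim\mathcal{CN}(0,1-x)$, $T_i=(A_i,E_i)\sim\mathcal{CN}(0,I_2)$ and $Q_i\sim\mathcal{CN}(0,I_3)$ be independent, also across users. Set $X_i=U_i+\sqrt x\,A_i$. With $\zeta_i=\sqrt n\,A_i$ and $\hat h=h_{ii}\sqrt{x/n}$, we have
$$Y_i=h_{ii}U_i+\hat h\zeta_i+V_j .$$
Put
$$\kappa=\frac1{1-\eta},\qquad \lambda^2=\frac{k_1/\kappa-1}{1+\kappa|\hat h|^2},\qquad e=r-\log n-\mathbb E\log k_{S_i}\ge0 .$$
Tx$i$ describes its observation $O_i=(T_i,S_i,S_iV_j)$ through the test channel
$$M_i=Q_i+\begin{cases}\big(\sqrt{2^e-1}\,E_i,\ \sqrt{\kappa-1}\,V_j,\ \lambda(\zeta_i-\kappa\hat h^*V_j)\big),&S_i=1,\\[2pt] \big(\sqrt{2^e-1}\,E_i,\ 0,\ \sqrt{k_0-1}\,\zeta_i\big),&S_i=0.\end{cases}$$
The first coordinate plays the role of the common message.

### B. Codebook Generation and Encoding

We use $L$ blocks of length $N$ and messages $w\in[2^{NLR_i}]$. Let $\hat R_i=I(O_i;M_i)+2\epsilon$. For each block $\tau$, generate independent codewords $T_{i,\tau}(w)$, $U_{i,\tau}(\ell)$ and $M_{i,\tau}(\ell,\ell')$, for $\ell,\ell'\in[2^{N\hat R_i}]$. Each is i.i.d. from its marginal law.

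Set $\ell^*_{i,0}=1$. In block $\tau$, Tx$i$ forms its input from $T_{i,\tau}(W_i)$ and $U_{i,\tau}(\ell^*_{i,\tau-1})$. It then chooses $\ell^*_{i,\tau}$ by rejection sampling, as in [13]. It scans the words $M_{i,\tau}(\ell^*_{i,\tau-1},\cdot)$ and accepts each with probability
$$\min\{1,\,2^{\imath-N(I(O_i;M_i)+\epsilon)}\},$$
where $\imath$ is the information density between the word and $O_i^N$. It keeps the first accepted index, or $1$ if there is none.

Given $O_i^N$, an accepted word has law proportional to $\min\{P^N_{M_i|O_i},\,2^{N(I(O_i;M_i)+\epsilon)}P_{M_i}^N\}$. The mass of this measure tends to one in probability, by the law of large numbers. Hence a word is accepted with probability tending to one. The actual variables of each block are therefore within $o(1)$ in total variation of the intended i.i.d. law.

### C. Decoding

Consider Rx1. For $\Omega\subseteq\{1,2\}$, let
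$$\Xi_\Omega=(T_1,U_\Omega,M_\Omega),\qquad \Upsilon_\Omega=(Y_1,S,U_{\Omega^c},M_{\Omega^c}).$$
Let $\Pi_\Omega=P_{T_1}\prod_{i\in\Omega}P_{U_i}P_{M_i}$, and let $\vartheta_\Omega$ be the mean of $\log(dP_{\Xi_\Omega|\Upsilon_\Omega}/d\Pi_\Omega)$.

A message and index sequences $(\ell_{i,\tau})$, with $\ell_{i,0}=1$, determine codewords in every block. They *pass* if, in every block and for every $\Omega$, the empirical mean of this log-likelihood ratio is at least $\vartheta_\Omega-\epsilon$. Rx1 outputs the unique message that passes with some index sequences.

### D. Error Analysis

The argument follows [9]. The true message and indices pass with probability tending to one.

Condition on everything used in the actual transmission, including the scanned lists. For a wrong message and given index sequences, put $\Omega_\tau=\{i:\ell_{i,\tau-1}\ne\ell^*_{i,\tau-1}\}$. In block $\tau$, the candidate's $\Upsilon_{\Omega_\tau}$ is fixed. Its $\Xi_{\Omega_\tau}$ consists of unused codewords, so it has law $\Pi^N_{\Omega_\tau}$, independently across blocks. By Markov's inequality, the candidate passes with probability at most $\prod_\tau2^{-N(\vartheta_{\Omega_\tau}-\epsilon)}$.

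There are at most $4^L$ patterns $(\Omega_\tau)$. Each arises from at most $2^{N(\hat R_1+\hat R_2)}\prod_\tau 2^{N\sum_{i\in\Omega_\tau}\hat R_i}$ index sequences. Let $N\to\infty$, then $L\to\infty$ and $\epsilon\to0$. The union bound shows that Rx1 succeeds if
$$R_1<\min_\Omega\Big\{\vartheta_\Omega-\sum_{i\in\Omega}I(O_i;M_i)\Big\}. \tag{3}$$
This holds for any value of $R_2$, including zero.

To meet the power constraint, reduce the power by an arbitrarily small amount and silence an encoder that is about to exceed its budget. The encoders' randomness can be fixed together with the codebooks.

### E. Rate Region Evaluation

From here on, entropies and mutual informations are conditioned on the states.

The tuple $(T_1,U_1,U_2,Y_1)$ determines $V_2$ and $O_1$. Given this tuple, $M_1$ is a known vector plus independent standard noise. Also, $E_2,\zeta_2,V_1$ are conditionally independent with unit variances. The last two coordinates of $M_2$ then have covariance determinant $k_0$ if $S_2=0$, and $\kappa(1+\lambda^2(1+\kappa|\hat h|^2))=k_1$ if $S_2=1$. So $M_2$ has conditional entropy $r_2-\log n_2$, and the term for $\Omega$ in (3) equals
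$$I(T_1,U_\Omega;Y_1,M_{\Omega^c}\mid U_{\Omega^c})-(r_2-\log n_2)\mathbf 1\{2\in\Omega\}. \tag{4}$$

Next condition on $U_1$ or on $(U_1,U_2)$, so that $V_2$ has variance $v=B_1$ or $v=n_2$, respectively. In terms of the parameters of user 1, $Y_1$ has variance $v+\xi$, and $\zeta_1$ given $Y_1$ has variance $nv/(v+\xi)$. Substitute $V_2=Y_1-h_{11}U_1-\hat h\zeta_1$ in $M_1$. The squared moduli of the coefficients of $\zeta_1$ then sum to
$$\Delta_0=k_0-1\quad\text{or}\quad\Delta_1=(k_1-1)\xi/n+k_1(1-\eta)-1,$$
according to $S_1$. Since $v+\xi+nv\Delta_{S_1}=nk_{S_1}\Phi_{1,S_1}(v)$, the conditional entropy of $(Y_1,M_1)$ is $r_1+\mathbb E\log\Phi_{1,S_1}(v)$.

We can now evaluate (4).

- For $\Omega=\{1,2\}$, it is $\log\Gamma_1(0)-r_2$.
- For $\Omega=\{2\}$, it is $r_1-r_2+\mathbb E\log\Phi_{1,S_1}(B_1)$.
- For $\Omega=\{1\}$, it is at least $\mathsf D_1$, by keeping only the second coordinate of $M_2$.
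- For $\Omega=\emptyset$, it is at least $\mathsf A_1$, by dropping $M_2$.

This gives (2) when $r_2\le\log B_1$. Otherwise Rx1 uses the same decoder with $U_2,M_2$ omitted and $\Omega\subseteq\{1\}$. The two resulting bounds are $I(X_1;Y_1)=\mathsf G_1$ and $I(T_1;Y_1,M_1|U_1)=\mathsf F_1$. The argument for Rx2 is symmetric, so $\mathcal R\subseteq\mathcal C$.

## VI. Converse Proof

**Theorem 6.1.** *If $(R_1,R_2)\in\mathcal C$, there exist $\rho\in[0,1]$, $c_i\ge0$ and $0\le\mu_i\le\nu_i\le1/B_j$ with the following properties. Put $\omega=1-\rho^2$, $m_i=b_j\nu_i$ and $\sigma_i=s_i\nu_i$. Then, for every $q\ge0$,*
$$2^{-c_i}\le1-m_i, \tag{5}$$
$$R_i\le\log\Gamma_i(\rho)-c_j, \tag{6}$$
$$R_i\le\mathbb E\log(1+\omega s_i+S_j\omega b_j), \tag{7}$$
$$R_i\le c_i+p_i\log(1+\sigma_i)+\bar p_i\log\Big[\Big(1+\frac{s_i\tilde\mu_i}{1+q}\Big)(1+qJ_j)\Big], \tag{8}$$
$$R_i\le c_i-c_j+\mathbb E\log\Psi_i(S). \tag{9}$$
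*Here $\tilde\mu_i=\min\{\nu_i,\mu_i/\bar p_i\}$ and $J_j=\min\{1,(1-b_i\mu_j)/\bar p_i\}$, and terms of weight zero are omitted. The function $\Psi_i$ is*
$$\Psi_i(S)=\begin{cases}(1+\sigma_i)(1+\omega b_i),&S_i=1,\\ \Psi_i',&S_i=0,\ S_j=1,\\ \min\{\Psi_i',\Psi_i''\},&S_i=S_j=0,\end{cases}$$
*where*
$$\Psi_i'=\max_{0\le\beta\le1}\Big\{\big(\sqrt{\sigma_i}+\sqrt{\beta(1-\beta)b_i}\big)^2+1+(1-\beta)b_i\Big\},$$
$$\Psi_i''=\max_{0\le y\le B_i}\Big\{\big(\sqrt{\sigma_i}+\sqrt{(1-m_i)y}\big)^2+B_i-y\Big\}.$$

We prove the bounds for $i=1$ and a code of length $N$, omitting the $o(N)$ terms from Fano's inequality. The parameters lie in a compact set and the bounds are continuous, so the theorem follows along a subsequence.

### A. Notation and a Lemma

All entropies and conditional expectations are conditioned on $S^N$. Let $\tilde V_2^N$ be the restriction of $V_2^N$ to the slots with $S_{1,t}=1$, and define $\tilde V_1^N$ symmetrically. Put
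$$O=(W_1,\tilde V_2^N),\qquad G=(W_2,V_1^N).$$
Then $O$ determines $X_1^N$, and $G$ determines $X_2^N$. Define
$$\hat X_t=\mathbb E[X_{1,t}\mid W_2,V_1^t],\qquad e_t=X_{1,t}-\hat X_t,$$
$$\hat Z_t=\mathbb E[Z_{2,t}\mid W_2,V_1^t]=Z_{2,t}+h_{21}e_t .$$
The parameters of user 1 are
$$c_1=\frac1Nh(V_1^N|W_2),\qquad \nu_1=\frac1N\sum_t\mathbb E|e_t|^2,\qquad \mu_1=\frac1N\sum_t\mathbb E\big|X_{1,t}-\mathbb E[X_{1,t}|G]\big|^2,$$
and those of user 2 are symmetric. Finally, $\rho=|\frac1N\sum_t\mathbb E[X_{1,t}X_{2,t}^*]|$.

Clearly $\mu_1\le\nu_1$ and $c_1\le\log B_2$. Linear estimation from $V_{1,t}$ gives $\nu_1\le1/B_2$. Likewise, each input can be linearly estimated from the other with average squared error at most $\omega$. The inputs at time $t$, as well as $e_t$ and $\hat Z_t$, are independent of $S_t$.

The following consequences of the inequalities of Stam [14] and Costa [15] are standard.

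**Lemma 6.1.** *Let $V=A+Z$ in $\mathbb C^d$, where $A$ has finite second moment. Let $Z,Z^\circ$ be standard Gaussian vectors, independent of each other and of $(A,W)$. Put $J=\frac1d\mathbb E\|\mathbb E[Z|V,W]\|^2$. Then*
$$h(V+\sqrt q\,Z^\circ|W)\le h(V|W)+d\log(1+qJ),\qquad h(V|W)\ge d\log(1/J).$$

*Proof.* Let $V_q=V+\sqrt q\,Z^\circ$. Up to sign, its conditional score is
$$\psi_q=\mathbb E[Z|V_q,W]=\mathbb E[\psi_0|V_q,W]=\mathbb E[Z^\circ/\sqrt q\,|V_q,W].$$
Taking convex combinations of the last two expressions gives
$$\tfrac1d\mathbb E\|\psi_q\|^2\le\min_\lambda\{\lambda^2J+(1-\lambda)^2/q\}=J/(1+qJ).$$
De Bruijn's identity says that $\frac{d}{dq}h(V_q|W)=\mathbb E\|\psi_q\|^2$ in nats. Integration gives the first claim. The second follows from $h(V_q|W)\ge d\log q$ on letting $q\to\infty$. ∎

### B. Proof of the Bounds (5)–(7)

By Lemma 6.1,
$$h(V_{1,t}|W_2,V_1^{t-1})\ge-\log\mathbb E|\hat Z_t|^2=-\log(1-b_2\mathbb E|e_t|^2).$$
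Summing over $t$ and applying Jensen's inequality gives (5).

Since $h(Y_1^N|W_1)=h(V_2^N|W_1)$, Fano's inequality gives
$$NR_1\le h(Y_1^N)-Nc_2. \tag{10}$$
The average power of $Y_1$ is at most $\Gamma_1(\rho)$, which proves (6).

For (7), we start as in [5]:
$$NR_1\le I(W_1;Y_1^N,\tilde V_1^N|W_2)\le\sum_th(Y_{1,t},\tilde V_{1,t}|X_{2,t}).$$
Subtract the contributions of $X_{2,t}$ and of the linear estimate of $X_{1,t}$ from $X_{2,t}$. The Gaussian maximum entropy bound and concavity then give (7).

### C. Proof of the Bound (8)

Add the same independent $\mathcal{CN}(0,q)$ noise to $Y_1$ and $V_2$ in the $d$ slots with $S_{1,t}=0$. Call the results $Y^\circ$ and $V^\circ$.

The samples of $Z_1$ in these slots enter neither encoder, so they are independent of $(O,G)$. Lemma 6.1, applied to these slots with $W=O$, gives
$$h(V^\circ|W_1)-h(V_2^N|W_1)\le\mathbb E[d\log(1+qJ)]\le N\bar p_1\log(1+qJ_2).$$
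Here $d$ and $J$ depend on $S^N$. The last step uses concavity, $J\le1$, and
$$\mathbb E[dJ]\le\sum_{t=1}^N\mathbb E\big|\mathbb E[Z_{1,t}|W_1,V_2^N]\big|^2=N(1-b_1\mu_2).$$

We have $h(Y_1^N)\le h(Y^\circ)$ and $h(Y^\circ|W_1)=h(V^\circ|W_1)$. So (10) yields
$$NR_1\le I(W_1;Y^\circ)+N\bar p_1\log(1+qJ_2).$$
With the genie of [2],
$$I(W_1;Y^\circ)\le I(W_1;Y^\circ,V_1^N|W_2)=Nc_1+h(Y^\circ|G)-N\bar p_1\log(1+q).$$
It remains to bound $h(Y^\circ|G)$ by estimating $Y^\circ$ from $G$.

In slots with $S_{1,t}=1$, use $h_{11}\hat X_t+h_{12}X_{2,t}$. The error is $h_{11}e_t+Z_{1,t}$. Its two terms are independent, so its average power is $1+\sigma_1$.

In the other slots, use $h_{11}\mathbb E[X_{1,t}|G]+h_{12}X_{2,t}$. Averaged over these slots, the squared error in $X_{1,t}$ is at most $\nu_1$ and at most $\mu_1/\bar p_1$. The error in $Y^\circ$ therefore has average power at most $s_1\tilde\mu_1+1+q$. The maximum entropy bound now proves (8).

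### D. Proof of the Bound (9)

Draw $G'$ from the conditional law of $G$ given $(O,S^N)$, conditionally independently of all other variables. Then $(O,G',S^N)$ has the law of $(O,G,S^N)$. Data processing gives
$$h(Y_1^N)=I(Y_1^N;G')+h(Y_1^N|G')\le I(O;G)+h(Y_1^N|G'). \tag{11}$$
The messages are independent, and $h(V_1^N,\tilde V_2^N|W_1,W_2)=0$ by the chain rule over time. Therefore
$$I(O;G)=h(V_1^N|W_2)+h(\tilde V_2^N|W_1)\le Nc_1+Np_1\log(1+\omega b_1). \tag{12}$$
The last step conditions each sample of $\tilde V_2^N$ on $X_{1,t}$ only.

We bound $h(Y_1^N|G')$ by estimating $Y_{1,t}$ from $G'$, separately for each value $s$ of $S_t$. Norms and orthogonality below refer to
$$\langle A,A'\rangle=\frac1N\sum_t\mathbb E[A_tA_t'^*\mid S_t=s].$$
A prime on a function of $(O,G)$ denotes the same function of $(O,G')$.

*Slots with $S_{1,t}=1$.* Here $Y_{1,t}$ is a function of $O$, so it can be estimated as well from $G'$ as from $G$. By Section VI-C, the squared error is at most $1+\sigma_1$.

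*Slots with $S_{1,t}=0$.* Subtracting $h_{11}\hat X'$ leaves $h_{11}e'+V_2$, where $\|h_{11}e'\|^2=\sigma_1$. Let
$$\bar V_t=\mathbb E[V_{2,t}|O]=h_{12}\mathbb E[X_{2,t}|O].$$
Write $\|h_{12}X_2\|^2=b\le b_1$ and $\|\bar V\|^2=\beta b$, with $\beta\in[0,1]$. The difference $V_2-\bar V$ is orthogonal to every function of $(O,G')$, and its squared norm is $1+(1-\beta)b$. Also $\langle\bar V,h_{12}X_2'\rangle=\beta b$, so
$$\|\bar V-\beta h_{12}X_2'\|^2=\beta(1-\beta)b .$$
We now subtract $\beta h_{12}X_2'$ as well. By the triangle inequality, the squared error is at most $\Psi_1'$.

*Slots with $S_{1,t}=S_{2,t}=0$.* A second estimator is available here. The sample $Z_{2,t}$ is independent of $O$, so $V_2$ is orthogonal to $Z_2'=\hat Z'-h_{21}e'$. The vectors $\hat Z'$ and $e'$ are orthogonal, with $\|\hat Z'\|^2=1-m_1$ and $\|h_{21}e'\|^2=m_1$.

Let $y\le B_1$ be the squared norm of the projection of $V_2$ onto the span of $\hat Z'$ and $e'$. Orthogonality to $Z_2'$ forces its component along $e'$ to have squared norm $(1-m_1)y$. Its component along $\hat Z'$ is a function of $G'$, and we subtract it. The squared error is then at most $\Psi_1''$.

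The maximum entropy bound, combined with (10)–(12), proves (9). ∎

## VII. Discussion and Extensions

The natural target for this model is a gap of one bit for all parameters, matching the result of [1] without feedback. We have not proved that. Theorems 3.1 and 3.2(c) place the best uniform gap of $\mathcal R$ between $1$ and $\log(8/3)$. By Theorem 3.2, a fixed excess over one bit can occur only outside the strong interference regime, and only when some SNR is within a bounded factor of one of the three levels in part (b). A uniform gap below one bit requires correlated inputs.

The converse allows each transmitter to know the past of both state sequences, while the scheme uses only the local state. All three theorems of Section III therefore also hold with this additional knowledge.

## Appendix A. Gap Analysis

Fix a point of $\mathcal C$ and its parameters from Theorem 6.1. Quantities without a user index belong to user $i$, and $k=k_{i,1}$.

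For $\epsilon>0$ and $u\ge1$, we have
$$\Psi'\le(1+\epsilon)\sigma+\Big(1+\frac1{4\epsilon(1+\epsilon)}\Big)B, \tag{13}$$
$$\Psi'\le\sigma+B+\sqrt{\sigma B}, \tag{14}$$
$$\Psi''\le(u+1-m)(\sigma/u+B). \tag{15}$$
For (13), use $(y+z)^2\le(1+\epsilon)y^2+(1+1/\epsilon)z^2$ and maximize the resulting quadratic in $\beta$. For (14), use $\beta(1-\beta)\le1/4$. For (15), the Cauchy–Schwarz inequality bounds the square in $\Psi''$ by $(u+1-m)(\sigma/u+y)$, and $u+1-m\ge1$.

### A. Choice of Parameters

Let $\gamma_0=8/3$ and $\gamma_1=64/27$. Call user $i$ *reduced* if $m_i>3/4$ and $b_j\mu_i\le1/3$.

- For a reduced user, set $x=3/(4b_j)$ and $u=4m/3$.
- Otherwise, set $x=\nu$ and $u=1$.

In both cases $x\le1$, $\sigma=u\xi$, $q\le m<1$ and $n(1-m)\le1$. Choose
$$\eta=\frac\omega{\gamma_1},\qquad k_{i,0}=1,\qquad k=\frac{\gamma_1}{(1+\rho)n(1-m)},\qquad r_i=c_i+\theta_i,$$
where $\theta_i=\mathbb E\log\gamma_{S_i}-\log(1+\rho)$. These satisfy (1). Indeed $\eta+1/k\le(2+\rho-\rho^2)/\gamma_1<1$, and by (5),
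$$p_i\log k\le\theta_i-\log(n(1-m))\le r_i-\log n .$$

We claim that, for every $z\in[0,1]$,
$$(1+z)\,n(1-m)+(1-z^2)\,nu\le\gamma_1. \tag{16}$$
If $u=1$, the left side is $(1+z)(1+m)(2-m-z)$. The three factors sum to $4$, so their product is at most $(4/3)^3=\gamma_1$. For a reduced user, the left side is affine in $m\in[3/4,1]$. The endpoint $m=3/4$ has $u=1$, and the endpoint $m=1$ gives at most $7/3<\gamma_1$. This proves (16).

Taking $z=\rho$ and $z=0$ in (16) gives, respectively,
$$\omega nu\le\gamma_1\Big(1-\frac1k\Big),\qquad nu\le\gamma_1\Big(1-\frac1{2k}\Big).$$
Moreover, $q(1-m)\le1/4$ implies
$$\gamma_1\phi\ge\gamma_1-(1+\rho)(5/4-\rho)\ge\gamma_1-81/64>1 .$$
Since $n_j\le2$, these three inequalities yield
$$\gamma_1\Phi_{i,1}(B)\ge(1+\sigma)(1+\omega b),\qquad \gamma_1\Phi_{i,1}(n_j)/n_j\ge1+\sigma. \tag{17}$$

### B. Comparison of the Bounds

We show that each expression in (2) is at least $R_i-\log\gamma_0$.

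*The bounds $\mathsf G_i$ and $\mathsf D_i$.* For $\mathsf G_i$, combine (6) with $\Gamma_i(\rho)\le(1+\rho)\Gamma_i(0)$ and $\theta_j\le\log\gamma_0-\log(1+\rho)$. For $\mathsf D_i$, combine (7) with $n_j\le2$ and $\eta_j\ge\omega/\gamma_0$.

*The bound $\mathsf F_i$.* We have $\Phi_{i,0}(B)=(B+\xi)/n$. Inequality (15), together with (16) at $z=0$, gives $\Psi''\le\gamma_1\Phi_{i,0}(B)$.

Next, $\Psi'\le3\Phi_{i,0}(B)$. If $u=1$, this follows from (13) with $\epsilon=1/2$ and $n\le2$. For a reduced user, $\epsilon=2/7$ gives
$$\Psi'\le\frac97\cdot\frac43\,\xi+\frac{121}{72}B\le\frac{12}7(\xi+B)=3\Phi_{i,0}(B).$$
By (9),
$$R_i-\mathsf F_i\le\mathbb E\log\Big[\frac{\Psi_i(S)}{\Phi_{i,S_i}(B)}\cdot\frac{\gamma_{S_j}}{\gamma_{S_i}}\Big].$$
Using (17) when $S_i=1$, the bracket is bounded as follows.

| $(S_i,S_j)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| upper bound | $\gamma_1$ | $3\gamma_1/\gamma_0=\gamma_0$ | $\gamma_0$ | $\gamma_1$ |

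Hence $R_i-\mathsf F_i\le\log\gamma_0$.

*The bound $\mathsf A_i$.* Apply (8) with added noise variance $q_j$, and put
$$\Lambda=n_i\,\frac{n_j+s_i\tilde\mu_i}{n_j+\xi_i}\,(1+q_jJ_j).$$
By (17),
$$R_i-\mathsf A_i\le p_i\log\gamma_1+\bar p_i\log\Lambda-\theta_i\le1+\bar p_i\log(\Lambda/\gamma_0).$$
We need $(\Lambda/\gamma_0)^{\bar p_i}\le4/3$. Since $y^{\bar p_i}\le1+\bar p_i(y-1)$, it suffices to prove
$$\bar p_i(\Lambda-8/3)\le8/9. \tag{18}$$

We always have $\Lambda\le2nu\le14/3$, which proves (18) when $\bar p_i\le4/9$.

Suppose that $\bar p_i>4/9$. Then $\tilde\mu_i\le x_i$: for a reduced user $b_j\mu_i/\bar p_i\le3/4$, and otherwise $x_i=\nu_i$. Hence $\Lambda\le2(1+q_jJ_j)$. If $q_j\le3/4$, then $\Lambda-8/3\le5/6$ and (18) holds. If $q_j>3/4$, then user $j$ is not reduced and $m_j>3/4$, so $b_i\mu_j>1/3$. In that case
$$\bar p_i(\Lambda-8/3)\le2\min\{\bar p_i,2/3\}-\tfrac23\bar p_i\le\tfrac89 .$$
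This completes the proof of Theorem 3.1. ∎

## Appendix B. Proof of Theorem 3.2

Take $k_{i,0}=1$ throughout. We use (8) only with zero added noise, where it implies
$$R_i\le c_i+\log(1+\sigma_i). \tag{19}$$

### A. Strong Interference

Choose
$$x_j=0,\qquad \eta_j=\frac{\Gamma_i(-\rho)}{2\Gamma_i(0)},\qquad k_{j,1}=\frac1{1-\eta_j}=\frac{2\Gamma_i(0)}{\Gamma_i(\rho)},\qquad r_j=c_j+\log k_{j,1}.$$
Then $\mathsf G_i\ge R_i-1$ by (6). Since $\sigma_i\le1$, (19) gives $\mathsf F_i\ge\mathsf A_i\ge c_i\ge R_i-1$.

For $\mathsf D_i$ we may assume $s_i+b_i>0$, since otherwise $R_i=0$. Let $\lambda=s_i/(s_i+b_i)$. The identity
$$\Gamma_i(-\rho)=1+\omega b_i+(\sqrt{s_i}-\rho\sqrt{b_i})^2$$
gives both $2\eta_j\ge(1-\lambda)\omega$ and $2\rho\sqrt{s_ib_i}+\omega b_i\le s_i+b_i$. Therefore
$$\lambda\Gamma_i(\rho)+(1-\lambda)(1+\omega s_i+S_j\omega b_j)\le2(1+s_i+S_j\eta_jb_j).$$
Take expected logarithms. By concavity, (6) and (7), the left side gives at least $R_i$. The right side gives $\mathsf D_i+1$. ∎

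### B. Separated Link Strengths

Let $\varepsilon=2/\sqrt K$. Take $\eta_i=1/2$ and $r_i=c_i+1$. We will choose $x$ and $k$, satisfying (1), so that $n\le2$ and, for all $v\ge1$,
$$\Phi_{i,1}(v)\ge\frac{v(1+\sigma)}{2(1+\varepsilon)},\qquad \Phi_{i,0}(v)\ge\frac{v+\sigma}2,\qquad \Psi'\le2(1+\varepsilon)\Phi_{i,0}(B). \tag{20}$$
This suffices. We have $\Gamma_i(\rho)\le(1+\varepsilon)\Gamma_i(0)$ and $\Phi_{i,0}(n_j)/n_j\ge(1+\sigma)/4$. So (6), (7), (19) and (9) show, in turn, that $\mathsf G_i,\mathsf D_i,\mathsf A_i,\mathsf F_i$ are at least $R_i-1-\log(1+\varepsilon)$.

If $b_j\ge Ks_i$, take $x=0$ and $k=2$. Then $\sigma\le1/K$, $\Phi_{i,1}(v)=v/2$ and $\Phi_{i,0}(v)=v$. Together with (14), these give (20).

If $s_i\ge Kb_j$, take
$$x=\min\Big\{\frac{\nu}{1-m},\frac1{b_j}\Big\},\qquad k=\frac2{n(1-m)}.$$
Then $x\le1$, $n=\min\{1/(1-m),2\}$, and (1) holds by (5). Checking $m\le1/2$ and $m>1/2$ separately gives
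$$\frac\xi n\Big(1-\frac1k\Big)=\frac\sigma2,\qquad\phi\ge\frac{1-m}2 .$$
Since $m\le\sigma/K$, we have $1+\sigma\le(1+1/K)(1-m+\sigma)$. The first two inequalities of (20) follow.

For the third, suppose first that $m\le1/4$. Then $\Phi_{i,0}(B)\ge\frac34(B+\sigma)$, while (13) gives $\Psi'\le\frac32(B+\sigma)$. If $m>1/4$, then $\sigma=ms_i/b_j$ and $B$ differ by a factor of at least $K/4$. Thus (14) gives $\Psi'\le(1+\varepsilon)(B+\sigma)$, as required. ∎

### C. Optimality of One Bit

Let $s_1=b_1=s$ and $s_2\le s$. Rates in $\mathcal R$ satisfy $R_1\le\log(1+2s)$. By (6), so do the rates of codes with vanishing input correlation.

Now let Tx2 act only as a relay. Decode-and-forward [16] achieves
$$\min\{I(X_1;S_2Y_2|X_2,S_2),\ I(X_1,X_2;Y_1)\}$$
for every joint input law that meets the power constraints. For phase-aligned Gaussian inputs with correlation $\rho<1$, this rate is
$$\min\{p_2\log(1+\omega b_2),\ \log(1+2s(1+\rho))\}.$$
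Let $b_2\to\infty$, then $\rho\to1$, then $s\to\infty$. The advantage over $\log(1+2s)$ tends to one bit. ∎

## Appendix C. Proof of Theorem 3.3

Let $\Sigma_1,\dots,\Sigma_4$ be the four sums in the theorem, in the order listed, and let $\Sigma$ be their minimum. The definitions give
$$a_i<\min\{d_i,f_i,g_i\},\qquad d_i+f_i\ge a_i+g_i. \tag{21}$$

### A. Upper Bound

Exclude the hyperplanes $\alpha_{ii}\in\{\alpha_{12},\alpha_{21},\alpha_{12}+\alpha_{21}\}$. Use $\sigma_i\le s_i/b_j$ and (14) in (6), (7), (19) and (9). With $y_i=R_i/\log P$ and $z_i=c_i/\log P$, we obtain
$$y_i\le g_i-z_j,\qquad y_i\le d_i,\qquad y_i\le z_i+a_i,\qquad y_i\le z_i-z_j+f_i, \tag{22}$$
each up to $o(1/\log P)$. Each bound $y_1+y_2\le\Sigma_\ell$ is a sum of two of these inequalities. Hence $C^{\rm sum}\le\Sigma\log P+o(1)$.

### B. Removing Ties

Each $\Sigma_\ell$ is piecewise linear with finitely many pieces. Exclude every hyperplane on which two distinct linear forms among these pieces agree.

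The forms of $\Sigma_1$ are $\alpha_{11}$, $\alpha_{22}$, $\alpha_{21}$ and $\alpha_{11}+\alpha_{22}-\alpha_{21}$. Those of $\Sigma_2$ are symmetric. All of them have coefficient sum one. Every form of $\Sigma_3$ or $\Sigma_4$ has a larger coefficient sum, except possibly
$$\alpha_{11}+\alpha_{22}-\bar p_1\alpha_{12}-\bar p_2\alpha_{21}.$$
Since $p_1,p_2>0$, this form is not one of those of $\Sigma_1$ or $\Sigma_2$.

Thus neither $\Sigma_3$ nor $\Sigma_4$ equals $\Sigma_1$ or $\Sigma_2$. By (21), $\Sigma_3+\Sigma_4\ge\Sigma_1+\Sigma_2$, so $\Sigma_3$ and $\Sigma_4$ cannot both be minimal. If $\Sigma_1=\Sigma_2=\Sigma$, then $\Sigma\in\{\alpha_{11},\alpha_{22}\}$, and one user alone achieves $\Sigma\log P$. We may therefore assume that the minimum is attained exactly once.

### C. Lower Bound

We first find a solution of (22) with $y_1+y_2=\Sigma$ and $z_i>0$, in which only the two inequalities that sum to $\Sigma$ are tight.

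Put $w_i=a_i+g_i+f_j-\Sigma$. By (21) and the uniqueness of the minimum,
$$a_1+a_2<\Sigma,\qquad a_i<w_i,\qquad w_1+w_2>\Sigma,\qquad w_i+d_j\ge\Sigma_1+\Sigma_2-\Sigma>\Sigma .$$
So we can choose $y_1+y_2=\Sigma$ with $a_i<y_i<w_i$ and $y_i\le d_i$, the last inequality being strict unless $\Sigma=\Sigma_4$.

The remaining inequalities of (22) say that
$$z_i\in I_i=[y_i-a_i,\ g_j-y_j],\qquad z_1-z_2\in I_3=[y_1-f_1,\ f_2-y_2].$$
The interval $I_\ell$ has length $\Sigma_\ell-\Sigma$. The conditions $y_i<w_i$ say that $\min(I_1-I_2)<\max I_3$ and $\min I_3<\max(I_1-I_2)$. Hence $z_1$, $z_2$ and $z_1-z_2$ can all be placed in the relative interiors of their intervals. This is the required solution.

Set $r_i=z_i\log P$. Fix $q_i>0$, $\eta_i\in(0,1)$ and admissible $k_{i,0},k_{i,1}$, all independent of $P$, and let $x_i=q_i/b_j$. Then (1) holds for large $P$, and $\xi_i=q_iP^{\alpha_{ii}-\alpha_{ji}}$. Each of $\mathsf G_i,\mathsf D_i,\mathsf A_i,\mathsf F_i$ is at least $\log P$ times the corresponding right side of (22), minus a constant.

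The strict inequalities are therefore irrelevant for large $P$. The constants in the two tight ones can be made arbitrarily small, as follows.

- **$\Sigma=\Sigma_1$, and symmetrically $\Sigma_2$.** The bound $\mathsf G_2$ has no loss. With $k_{1,0}=1$,
$$\mathsf A_1\ge r_1+\log\max\{\xi_1/(n_1n_2),\ 1-\eta_1-q_1\}.$$
If $a_1>0$, take $q_1$ large and $q_2$ small. If $a_1=0$, take $q_1$ and $\eta_1$ small.

- **$\Sigma=\Sigma_3$.** If $a_i=0$, take $q_i$ and $\eta_i$ small, so that both $\Phi_{i,0}(B_i)$ and $\Phi_{i,1}(B_i)$ are at least $(1-\eta_i-q_i)B_i$. If $a_i>0$, use
$$\Phi_{i,1}(B_i)\ge B_i\frac{\xi_i}{n_i}\Big(1-\frac1{k_{i,1}}\Big),\qquad \Phi_{i,0}(B_i)\ge\max\Big\{\frac{\xi_i}{n_ik_{i,0}},\ B_i\Big(1-\frac1{k_{i,0}}\Big)\Big\}.$$
Take $q_i$ and $k_{i,1}$ large. Take $k_{i,0}=1$ if $a_i>\alpha_{ij}$, and $k_{i,0}$ large otherwise.

- **$\Sigma=\Sigma_4$.** Take both $q_i$ small and both $\eta_i$ close to one.

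Thus $\liminf_{P\to\infty}(C^{\rm sum}-\Sigma\log P)\ge0$, which completes the proof. ∎
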